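\documentclass[a4paper,10pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\Tang}[1]{\mathrm{T}_{#1}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\LS}{LS}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
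\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A stable algorithm for tensor rank decomposition]{A stable algorithm for tensor rank decomposition, with the optimal noise threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a numerically stable, randomized, polynomial-time algorithm for the rank decomposition of third-order tensors. Let a rank-$r$ tensor have condition number $\kappa$, and let $\mu$ be the second largest of the $r$th singular values of its three flattenings. After a perturbation of norm $\epsilon\le c\mu$, the algorithm recovers the rank-$1$ terms with error at most $1.1\kappa\epsilon$. Here $c$ depends only on the ratio of the extreme singular values of the Terracini matrix. In contrast, a perturbation of norm $O(\mu^2)$ can make every matrix pencil of the tensor singular. The threshold $\mu$ is optimal: if $\epsilon$ may be as large as $10\mu$, then no algorithm is forward stable, and backward stable decomposition is NP-hard. The algorithm rests on the observation that the Terracini matrix controls the angles between two subspaces whose intersection is spanned by the rank-$1$ terms.
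\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

We determine when the \emph{tensor rank decomposition}, or \emph{canonical polyadic decomposition} (CPD), can be computed as accurately as its condition number allows. A CPD of a tensor $\A\in\R^{n_1\times n_2\times n_3}$ of rank $r\ge2$ is an expression
\begin{equation}\label{eq_cpd}
\A=\A_1+\cdots+\A_r,\qquad \A_i=\lambda_i\vect t_i,\qquad \vect t_i=\vect a_i\otimes\vect b_i\otimes\vect c_i,
\end{equation}
with weights $\lambda_i>0$ and unit vectors $\vect a_i,\vect b_i,\vect c_i$. These vectors are the columns of the \emph{factor matrices} $A,B,C$. An algorithm receives only a perturbed tensor $\tA$ with $\|\tA-\A\|_F\le\epsilon$, where $\epsilon$ accounts for roundoff or measurement errors. If it returns rank-$1$ tensors $\tA_1,\dots,\tA_r$, then its \emph{forward error} and its \emph{residual} are, respectively,
\[
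\min_{\pi\in\mathfrak S_r}\Bigl(\sum_{i=1}^r\|\A_i-\tA_{\pi(i)}\|_F^2\Bigr)^{1/2}
\qquad\text{and}\qquad
\Bigl\|\tA-\sum_{i=1}^r\tA_i\Bigr\|_F .
\]
We also use the first expression as the distance between two CPDs.

Let the columns of $U_i$ be an orthonormal basis of the tangent space at $\A_i$ to the manifold of rank-$1$ tensors. The \emph{Terracini matrix} is $U=[U_1\ \cdots\ U_r]$. We put
\[
\kappa:=\frac1{\varsigma_{\min}(U)},\qquad h:=\|U\|_2\in[1,\sqrt r],\qquad \chi:=\kappa h .
\]
Breiding and Vannieuwenhoven \cite{BV} proved that $\kappa$ is the condition number of the CPD. Thus a forward stable algorithm should have forward error comparable to $\kappa\epsilon$, and a backward stable one should have residual comparable to $\epsilon$. Neither $\kappa$ nor $\chi$ depends on the weights. Both equal $1$ if $A,B,C$ have orthonormal columns, and both can stay bounded while all three factor matrices become singular.

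The classical direct algorithms, such as \cite{LRA}, apply if two factor matrices have full column rank. They diagonalize a pencil formed from two linear combinations of the slices of $\tA$. Beltr\'an, Breiding and Vannieuwenhoven \cite{BBV} showed that these \emph{pencil-based algorithms} are unstable: for any fixed choice of the two combinations, the forward error can exceed $\kappa\epsilon$ by an arbitrary factor, even near tensors with orthonormal factors. They called for stable algorithms. They also recommended refining the output of a pencil-based algorithm by Newton's method, but left open how useful this starting point is when the errors in the data are significant.

Several partial answers are known. With a random pencil, the error is at most $\epsilon$ times a polynomial in the dimensions, in the condition numbers of the factor matrices and in further parameters \cite{BCMV,GVX}. Koiran and Saha \cite{KS1,KS2} obtained very fast algorithms of this kind for symmetric tensors, including a finite precision analysis. Their guarantees are also in terms of the conditioning of the factor matrix. Evert, Vandecappelle and De Lathauwer \cite{EVD} gain accuracy by combining several pencils. The Gauss--Newton method converges from a sufficiently close starting point \cite{BVGN}. For orthonormal factors, a dimension-free amount of noise can be tolerated, even in norms weaker than the Frobenius norm \cite{MSS,SS}. For general factors, Evert and De Lathauwer \cite{ED} gave an explicit radius within which the approximation problem is well posed. It is built from the \emph{product} of the smallest singular values of two factor matrices and from the eigenvalue gaps of pencils.

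We show that the correct threshold is a \emph{single} singular value. Define the \emph{margin}
\[
\mu:=\text{the second largest of }\ \varsigma_r(\A_{(1)}),\ \varsigma_r(\A_{(2)}),\ \varsigma_r(\A_{(3)}),
\]
where $\A_{(k)}$ is the $k$th flattening. If $\kappa<\infty$, then $\mu>0$ precisely when two factor matrices have full column rank. The condition $\epsilon\ll\mu$ says that two flattenings have \emph{numerical} rank $r$. Our main result is that this suffices.

\begin{thm}\label{thm_main}
There are an absolute constant $c>0$ and a randomized algorithm with the following property. Let $\A$ be as in \eqref{eq_cpd}, and let
\begin{equation}\label{eq_hyp}
\|\tA-\A\|_F\le\epsilon,\qquad 0<\epsilon\le c\,\chi^{-19}\mu .
\end{equation}
Given $\tA$, $r$ and $\epsilon$, with probability at least $0.99$ the algorithm returns $r$ rank-$1$ tensors with forward error at most $1.1\kappa\epsilon$ and residual at most $1.1\epsilon$, after a number of operations polynomial in $n_1n_2n_3$ and $\log(\|\A\|_F/\epsilon)$.
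\end{thm}

The dimensions, the rank, the weights and the conditioning of the factor matrices enter the guarantee only through $\chi$ and $\mu$. The operations are arithmetic and standard matrix factorizations. Proposition~\ref{prop_float} shows that they may be executed in floating-point arithmetic. The bad tensors of \cite{BBV} have $\chi\approx\mu\approx1$, so they are covered even for a constant noise level.

The algorithm also shows that the first-order bound given by $\kappa$ holds on a whole ball.

\begin{cor}\label{cor_ball}
Let $\|\B-\A\|_F<c\chi^{-19}\mu$, where $\B$ is a limit of tensors of rank at most $r$. Then $\B$ has rank $r$ and a unique CPD, which is within $1.1\kappa\|\B-\A\|_F$ of the CPD of $\A$. Every tensor at distance less than $\frac c2\chi^{-19}\mu$ from $\A$ has a best rank-$r$ approximation.
\end{cor}

A pencil cannot supply the starting point in this range, however it is chosen.

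\begin{prop}\label{prop_pencil}
There are rank-$13$ tensors $\A^\tau\in\R^{13\times13\times13}$ such that, as $\tau\to0$, their weights and $\chi$ are of order $1$ and $\mu$ is of order $\tau$, with the following property. After a perturbation of norm $O(\tau^2)$, every linear combination of the slices in any one mode is singular.
\end{prop}

Finally, the threshold in Theorem~\ref{thm_main} is optimal up to the factor depending on $\chi$. For forward stability this holds unconditionally.

\begin{thm}\label{thm_forward}
There are absolute constants $c_0,\chi_0>0$ such that for all $r\ge9$, $n\ge r+5$ and $0<\epsilon\le c_0$ the following holds. Some $\tA\in\R^{n\times n\times n}$ is within $\epsilon$ of two rank-$r$ tensors that both satisfy $\chi\le\chi_0$ and $\epsilon\le10\mu$, and whose CPDs are at distance at least $c_0$.
\end{thm}

A small residual can always be found by exhaustive search. Beyond the margin it cannot be found efficiently, even if an exponential loss of accuracy is accepted.

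\begin{thm}\label{thm_hard}
There is an absolute constant $C$ such that the following holds for every polynomial $p$. Consider rational inputs $\tA\in\R^{n\times n\times n}$, $r<n-1$ and $\epsilon$, where $\tA$ is within $\epsilon$ of a rank-$r$ tensor $\A$ with $\chi\le r^C$ and $\epsilon\le10\mu$. If a polynomial-time algorithm attains residual at most $2^{p(n)}\epsilon$ on all such inputs, then $\mathrm P=\mathrm{NP}$.

If a randomized one does so with probability at least $1/2$, then $\mathrm{NP}=\mathrm{RP}$. This second conclusion holds even if we admit only inputs for which every $r$-term decomposition with residual at most $2\epsilon$ has forward error at most $r^C\epsilon$.
\end{thm}

These are worst-case statements. They are compatible with the exact algorithms for $\mu=0$ that assume genericity \cite{KMW} or Kruskal's condition \cite{Sivan}.

The idea behind Theorem~\ref{thm_main} is to compute the span of the rank-$1$ terms before computing any term. This span is the intersection of two subspaces, each obtained from one flattening. The algebraic fact is known: it is a two-mode form of the centroid, or $111$-algebra, of a tensor \cite{JLP}. Related linear systems are used for decomposing tensors in \cite{BKW} and \cite[Section 3]{V24}, and a general perturbation analysis of such algebras is in \cite{CGKMS}. What we add is that the angles between the two subspaces are bounded below in terms of $\chi$ alone. Hence the small number $\mu$ is paid for only once. Applying the same operation to the projector onto the span then yields a well-conditioned commutative algebra. We extract its idempotents by Gaussian rounding, an idea taken from \cite{MSS,SS}. A Gauss--Newton iteration that releases the terms in order of size removes the dependence on the weights.

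\subsection*{Outline}
Section~\ref{sec_prelim} collects background material. Section~\ref{sec_gap} contains the bound on the angles, which motivates the algorithm defined in Section~\ref{sec_alg}. Theorem~\ref{thm_main}, its floating-point version and Corollary~\ref{cor_ball} are proved in Section~\ref{sec_stable}. The three negative results are proved in Section~\ref{sec_beyond}. Section~\ref{sec_concl} concludes, and the appendix proves the technical lemmata.

\subsection*{Notation}
We put $N=n_1n_2n_3$ and identify tensors with vectors in $\R^N$. An unadorned norm is the Euclidean or Frobenius norm, and $\|\cdot\|_2$ is the spectral norm. For numbers $\delta_1,\dots,\delta_r$ we write $\|\delta\|=(\sum_i\delta_i^2)^{1/2}$. The $r$th largest singular value of $M$ is $\varsigma_r(M)$; it is $0$ if $M$ has rank less than $r$. The orthogonal projector onto a subspace $\sL$ is $\Pi_\sL$. Constants in $O(\cdot)$ are absolute.

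\section{Preliminaries}\label{sec_prelim}

\subsection{Multilinear algebra}
The Khatri--Rao product is $B\odot C=[\vect b_i\otimes\vect c_i]_i$, and $\A_{(1)}=A\diag(\lambda)(B\odot C)^T$. Removing one term from $\A$ leaves flattenings of rank less than $r$, so
\begin{equation}\label{eq_weights}
\lambda_{\min}\ge\mu .
\end{equation}
For a matrix $X=[\vect x_i]_{i=1}^r$ and arbitrary vectors $\bxi_i$ we have
\begin{equation}\label{eq_kr}
\Bigl\|\sum_i\vect x_i\otimes\bxi_i\Bigr\|\ge\varsigma_r(X)\Bigl(\sum_i\|\bxi_i\|^2\Bigr)^{1/2}.
\end{equation}
Let $R(\vect z)$ be the higher-order singular value decomposition of $\vect z\in\R^N$ truncated to rank $1$. It satisfies $\|\vect z-R(\vect z)\|\le\sqrt3\|\vect z-\vect y\|$ for every rank-$1$ tensor $\vect y$ \cite[Chapter 10]{Hackbusch}. We put $\widehat R(\vect z)=R(\vect z)/\|R(\vect z)\|$.

\subsection{Differential geometry}
The tangent space at a unit rank-$1$ tensor $\vect s=\vect a\otimes\vect b\otimes\vect c$ is
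\[
\Tang{\vect s}=\R^{n_1}\otimes\vect b\otimes\vect c+\vect a\otimes\R^{n_2}\otimes\vect c+\vect a\otimes\vect b\otimes\R^{n_3},
\]
and $\Pi_{\vect s}$ denotes the projector onto it. By definition,
\begin{equation}\label{eq_terr}
\kappa^{-2}\sum_i\|\vect v_i\|^2\le\Bigl\|\sum_i\vect v_i\Bigr\|^2\le h^2\sum_i\|\vect v_i\|^2\qquad\text{for all }\vect v_i\in\Tang{\vect t_i}.
\end{equation}
In particular $\kappa\ge1$, and the singular values of $T=[\vect t_i]_i$ and of $B\odot C$ lie in $[\kappa^{-1},h]$. By \cite[Lemma 3.1]{BBV}, with the modes permuted,
\begin{equation}\label{eq_sep}
|\langle\vect a_i,\vect a_j\rangle|\le1-\kappa^{-2}\qquad\text{for }i\ne j .
\end{equation}
For unit rank-$1$ tensors let $d(\vect s,\vect t)=\min\{\|\vect s-\vect t\|,\|\vect s+\vect t\|\}$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem_segre}
Let $\vect s,\vect t,\vect s_1,\dots,\vect s_r$ be unit rank-$1$ tensors.
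\begin{enumerate}
\item We have $\|\Pi_{\vect s}-\Pi_{\vect t}\|_2\le12\,d(\vect s,\vect t)$ and $\|\vect t-\Pi_{\vect s}\vect t\|\le5\,d(\vect s,\vect t)^2$.
\item If $\vect z=\nu\vect s+\vect v$ with $\vect v\in\Tang{\vect s}$, $\vect v\perp\vect s$ and $\|\vect v\|<|\nu|$, then $\|\vect z-R(\vect z)\|\le7\|\vect v\|^2/|\nu|$.
\item If $\|\vect z-\lambda\vect t\|\le\zeta<\lambda/3$, then $d(\widehat R(\vect z),\vect t)\le6\zeta/\lambda$.
\item If $\delta_i=d(\vect s_i,\vect t_i)$, then the Terracini matrix of $\vect s_1,\dots,\vect s_r$ has smallest singular value at least $\kappa^{-1}-24\|\delta\|$.
\end{enumerate}
\end{lemma}

\subsection{Numerical analysis}
For subspaces of equal dimension,
\begin{equation}\label{eq_angles}
\|\Pi_{\widetilde\sL}-\Pi_\sL\|_2=\|(I-\Pi_{\widetilde\sL})\Pi_\sL\|_2,\qquad
\|\Pi_{\widetilde\sL}-\Pi_\sL\|=\sqrt2\,\|(I-\Pi_{\widetilde\sL})\Pi_\sL\| .
\end{equation}
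Let $M$ have rank $r$ and row space $\sL$, let $\|\widetilde M-M\|\le\epsilon$, and let $\widetilde\sL$ be spanned by $r$ leading right singular vectors of $\widetilde M$. The truncation of $\widetilde M$ to rank $r$ is within $2\epsilon$ of $M$. So $\|M(I-\Pi_{\widetilde\sL})\|\le2\epsilon$, and
\begin{equation}\label{eq_svd}
\|(I-\Pi_{\widetilde\sL})\Pi_\sL\|\le2\epsilon/\varsigma_r(M).
\end{equation}
We also use Kahan's theorem \cite{Kahan}: if $D$ is Hermitian, $F$ is arbitrary, and the eigenvalues of $D$ and $D+F$ are listed by decreasing real part, then corresponding eigenvalues differ by at most $\sqrt2\|F\|$. Finally, for a standard Gaussian vector $\vect g$, a matrix $M$ and $t\ge0$, Gaussian concentration gives
\begin{equation}\label{eq_gauss}
\mathrm P\bigl[\|M\vect g\|>(1+t)\|M\|\bigr]\le e^{-t^2/2}.
\end{equation}

\section{The condition number as a spectral gap}\label{sec_gap}

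We begin with the estimate that explains the algorithm.

\begin{dfn}\label{def_int}
For $\widetilde\B\in\R^{m_1\times m_2\times m_3}$ and $k=1,2$, let $\widetilde\sL_k$ be spanned by $r$ leading right singular vectors of $\widetilde\B_{(k)}$. Let $\widetilde\sU_k$ be the space of tensors whose $k$th flattening has all its rows in $\widetilde\sL_k$. The \emph{numerical intersection} $\Int_r(\widetilde\B)$ is the span of the right singular vectors belonging to the $r$ smallest singular values of
\[
\widetilde G=\begin{bmatrix}I-\Pi_{\widetilde\sU_1}\\ I-\Pi_{\widetilde\sU_2}\end{bmatrix}.
\]
\end{dfn}

\begin{lemma}\label{lem_int}
Let $\B=\sum_{i=1}^r\nu_i\,\vect x_i\otimes\vect y_i\otimes\vect z_i$ with unit vectors $\vect x_i,\vect y_i,\vect z_i$, and let $\sW$ be the span of its terms. Assume that $\varsigma_r(\B_{(1)})$ and $\varsigma_r(\B_{(2)})$ are at least $\sigma>0$. Assume also that, for some $\ell_\pm>0$,
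\begin{equation}\label{eq_two}
\ell_-^2\sum_i\|\vect v_i\|^2\le\Bigl\|\sum_i\vect v_i\Bigr\|^2\le\ell_+^2\sum_i\|\vect v_i\|^2
\quad\text{for all }\vect v_i\in\R^{m_1}\otimes\vect y_i\otimes\vect z_i+\vect x_i\otimes\R^{m_2}\otimes\vect z_i .
\end{equation}
Put $\ell=\ell_+/\ell_-$. If $\|\widetilde\B-\B\|\le\eta\sigma$ with $\eta\le1/(18\ell)$, then at most $r$ singular values of $\widetilde G$ are below $1/(6\ell)$, and $\widetilde\sW=\Int_r(\widetilde\B)$ satisfies
\[
\|\Pi_{\widetilde\sW}-\Pi_\sW\|\le26\,\ell^2\eta .
\]
\end{lemma}

\begin{proof}
Let $\sL_k,\sU_k,G$ be the objects of Definition~\ref{def_int} for $\B$. Since both flattenings have rank $r$, we have $\sL_1=\spn\{\vect y_i\otimes\vect z_i\}$ and $\sL_2=\spn\{\vect x_i\otimes\vect z_i\}$. So $G$ vanishes on the $r$-dimensional space $\sW$.

Take any tensor $\vect u$, and write its projections onto $\sU_1$ and $\sU_2$ as
\[
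\vect u_1=\sum_i\bxi_i\otimes\vect y_i\otimes\vect z_i,\qquad \vect u_2=\sum_i\vect x_i\otimes\bpsi_i\otimes\vect z_i .
\]
Their difference is a sum of tangent vectors $\vect v_i$ as in \eqref{eq_two}. If $\bxi_i^\perp$ is the component of $\bxi_i$ orthogonal to $\vect x_i$, then $\|\vect v_i\|\ge\|\bxi_i^\perp\|$. Using both sides of \eqref{eq_two}, we get
\[
\dist(\vect u_1,\sW)\le\Bigl\|\sum_i\bxi_i^\perp\otimes\vect y_i\otimes\vect z_i\Bigr\|\le\ell_+\Bigl(\sum_i\|\vect v_i\|^2\Bigr)^{1/2}\le\ell\,\|\vect u_1-\vect u_2\| .
\]
Hence $\dist(\vect u,\sW)\le(1+\sqrt2\ell)\|G\vect u\|\le3\ell\|G\vect u\|$. So all but $r$ singular values of $G$ are at least $1/(3\ell)$.

By \eqref{eq_svd},
\begin{equation}\label{eq_Lk}
\|(I-\Pi_{\widetilde\sL_k})\Pi_{\sL_k}\|\le2\eta,\qquad k=1,2.
\end{equation}
With \eqref{eq_angles} this gives $\|\widetilde G-G\|_2\le3\eta\le1/(6\ell)$, which proves the first claim. Next, let $S=X\odot Y\odot Z$. By \eqref{eq_two}, the matrices $Y\odot Z$ and $X\odot Z$ have spectral norm at most $\ell_+$, and $\|S^\dagger\|_2\le1/\ell_-$. Thus
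\[
\|\widetilde GS\|^2=\|(I-\Pi_{\widetilde\sL_1})(Y\odot Z)\|^2+\|(I-\Pi_{\widetilde\sL_2})(X\odot Z)\|^2\le8\ell_+^2\eta^2,
\]
and $\|\widetilde G\Pi_\sW\|=\|\widetilde GSS^\dagger\|\le3\ell\eta$. By the first claim, $\|(I-\Pi_{\widetilde\sW})\Pi_\sW\|\le6\ell\|\widetilde G\Pi_\sW\|\le18\ell^2\eta$. Now apply \eqref{eq_angles}.
\end{proof}

For $\B=\A$, hypothesis \eqref{eq_two} is part of \eqref{eq_terr}, so we can approximate $\sW=\spn\{\vect t_i\}$. Let $\vect t_1^*,\dots,\vect t_r^*\in\sW$ be the dual basis. Then
\begin{equation}\label{eq_proj}
\Pi_\sW=P_1+\cdots+P_r,\qquad P_i:=\vect t_i(\vect t_i^*)^T,\qquad P_iP_j=\begin{cases}P_i&i=j,\\0&i\ne j.\end{cases}
\end{equation}
We regard $N\times N$ matrices as tensors of format $N\times n_2n_3\times n_1$, in such a way that $P_i=\vect t_i^*\otimes(\vect b_i\otimes\vect c_i)\otimes\vect a_i$. Then \eqref{eq_proj} is itself a CPD. It has a large margin whatever the margin of $\A$ is, and the span of its terms is the commutative algebra $\sE:=\spn\{P_i\}$.

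\begin{prop}\label{prop_algebra}
Let $\varsigma_r(\A_{(1)}),\varsigma_r(\A_{(2)})\ge\sigma>0$ and $\|\tA-\A\|\le\eta\sigma$, where $\chi^8\eta$ is below a suitable absolute constant. Put $\widetilde\sW=\Int_r(\tA)$ and $\widetilde\sE=\Int_r(\Pi_{\widetilde\sW})$. Then $\|\Pi_{\widetilde\sE}-\Pi_\sE\|=O(\chi^{13}\eta)$.
\end{prop}

\begin{proof}
Lemma~\ref{lem_int} gives $\|\Pi_{\widetilde\sW}-\Pi_\sW\|\le26\chi^2\eta$. It suffices to show that the lemma applies to \eqref{eq_proj} with $1/\chi$ in place of $\sigma$ and with $\ell\le\sqrt2\chi^5$.

The singular values of $T^*=[\vect t_i^*]_i$ lie in $[h^{-1},\kappa]$. The first flattening of \eqref{eq_proj} is $\Pi_\sW$, for which $\varsigma_r=1$. The second is $(B\odot C)(T^*\odot A)^T$, for which $\varsigma_r\ge\kappa^{-1}h^{-1}$ by \eqref{eq_kr}.

In each of the first two modes there is an invertible map of condition number at most $\chi$ that sends $\vect t_i^*$, respectively $\vect b_i\otimes\vect c_i$, to the standard basis vector $\vect e_i$. Applying the two maps changes each of $\ell_\pm$ by a factor of at most $\chi^2$. Afterwards the vectors in \eqref{eq_two} can be written as $\vect v_i=\bxi_i\otimes\vect e_i\otimes\vect a_i+\vect e_i\otimes\bpsi_i\otimes\vect a_i$ with $\bpsi_i\perp\vect e_i$. Then $\|\vect v_i\|^2=\|\bxi_i\|^2+\|\bpsi_i\|^2$, and by \eqref{eq_sep},
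\[
\Bigl|\sum_{i\ne j}\langle\vect v_i,\vect v_j\rangle\Bigr|=\Bigl|2\sum_{i\ne j}(\bxi_i)_j(\bpsi_j)_i\langle\vect a_i,\vect a_j\rangle\Bigr|\le(1-\kappa^{-2})\sum_i\|\vect v_i\|^2 .
\]
So the transformed terms satisfy \eqref{eq_two} with the constants $\kappa^{-1}$ and $\sqrt2$. Therefore $\ell\le\sqrt2\kappa\chi^4$.
\end{proof}

\section{The intersection algorithm for the CPD}\label{sec_alg}

The algorithm uses two further operations. The \emph{gap} of a square matrix $X$ is the difference between the two largest real parts of its eigenvalues, counted with multiplicity. If the gap is positive, then $\dom(X)$ denotes the rank-$1$ spectral projector of the eigenvalue with the largest real part. For unit rank-$1$ tensors $\vect s=(\vect s_1,\dots,\vect s_r)$, let $\LS(\vect s)=(\vect z_1,\dots,\vect z_r)$ solve the linear least-squares problem
\[
\min\Bigl\{\Bigl\|\tA-\sum_i\vect z_i\Bigr\|\;:\;\vect z_i\in\Tang{\vect s_i}\Bigr\}.
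\]

\begin{dfn}[Intersection algorithm]\label{def_alg}
Let $\alpha=\sqrt{2\ln(4r)}$, and let $C_0$ be a large absolute constant. The following steps are performed. The algorithm reports failure if one of them is undefined.
\begin{enumerate}
\item[S1.\phantom{a}] Order the modes by decreasing $\varsigma_r(\tA_{(k)})$. Compute $\widetilde\sW=\Int_r(\tA)$ and $\widetilde\sE=\Int_r(\Pi_{\widetilde\sW})$.
\item[S2.a] Compute a basis of $\widetilde\sE$ that is orthonormal for the form $(X,Y)\mapsto\tr(XY)$. Draw $C_0r^3$ linear combinations $X$ of this basis with independent standard Gaussian coefficients. Record $\dom(X)$ whenever the gap of $X$ is at least $\alpha/4$.
\item[S2.b] Choose a maximal family of recorded projectors at pairwise distance more than $1/2$. Fail unless it has exactly $r$ members $Q_1,\dots,Q_r$.
\item[S2.c] For each $i$, repeat $Q_i\leftarrow\dom(\Pi_{\widetilde\sE}Q_i)$ for $\lceil\log_2r\rceil$ rounds. Then apply $\widehat R$ to a vector spanning the range of $Q_i$, and call the result $\vect s_i^0$.
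\item[S3.\phantom{a}] Put $\vect z^0=\LS(\vect s^0)$ and $\theta_k=2^{-k}\max_i\|\vect z_i^0\|$. For $k=0,1,\dots$ compute
\[
\vect s_i^{k+1}=\begin{cases}\widehat R(\vect z_i^k)&\text{if }\|\vect z_i^k\|\ge\theta_k,\\ \vect s_i^0&\text{otherwise,}\end{cases}
\qquad\vect z^{k+1}=\LS(\vect s^{k+1}).
\]
Stop after the first $k$ with $\theta_k\le\epsilon$.
\item[S4.\phantom{a}] Output $R(\vect z_1^{k+1}),\dots,R(\vect z_r^{k+1})$.
\end{enumerate}
\end{dfn}

The thresholds in S3 serve the following purpose. Initially, the linearization error of a large term may exceed the norm of a small term. The direction of the small term is therefore held fixed until the larger terms are accurate enough.

\section{The intersection algorithm is stable}\label{sec_stable}

\subsection{The key ingredients}
We first show that S2 loses no factor depending on the dimensions. Let $V$ consist of the columns $\vect t_1,\dots,\vect t_r$ followed by an orthonormal basis of $\sW^\perp$. Its condition number is at most $\chi$, and
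\begin{equation}\label{eq_diag}
V^{-1}\Bigl(\sum_jx_jP_j\Bigr)V=\diag(x_1,\dots,x_r,0,\dots,0).
\end{equation}
There are $N-r\ge2$ trailing zeros, because $N\ge r^2$. The following standard estimate is proved in the appendix.

\begin{lemma}\label{lem_dom}
Let $X=\sum_jx_jP_j+F$ be real, where $x_i\ge\Delta+\max\{0,\max_{j\ne i}x_j\}$ for some $\Delta>0$, and $\chi\|F\|\le\Delta/4$. Then $X$ has a positive gap and $\|\dom(X)-P_i\|\le4\chi^2\|F\|/\Delta$.
\end{lemma}

\begin{prop}\label{prop_round}
Let $\|\Pi_{\widetilde\sE}-\Pi_\sE\|\le\gamma$, where $\chi^5\gamma$ is below a suitable absolute constant. With probability at least $0.99$, step S2 succeeds and, after renumbering, $\delta_i^0:=d(\vect s_i^0,\vect t_i)$ satisfies $\|\delta^0\|=O(\chi^5\gamma)$.
\end{prop}

\begin{proof}
\emph{The distribution of the samples.} Let $\mathbf P$ be the $N^2\times r$ matrix with columns $P_j$. By \eqref{eq_diag}, $\|\mathbf P\|_2\le\chi$. Put $\widetilde{\mathbf P}=\Pi_{\widetilde\sE}\mathbf P$, with columns $\widetilde P_j$, and $\phi_j=\|\widetilde P_j-P_j\|$. Then $\|\phi\|\le\chi\gamma$. The matrix $[\tr(P_jP_k)]$ is the identity, so $\Gamma=[\tr(\widetilde P_j\widetilde P_k)]$ satisfies $\|\Gamma-I\|\le2\chi^2\gamma\le1/2$. Hence the trace form is positive definite on $\widetilde\sE$, and the columns of $\widetilde{\mathbf P}\Gamma^{-1/2}$ are an orthonormal basis for it. Moreover, $\|\widetilde{\mathbf P}\Gamma^{-1/2}-\mathbf P\|\le3\chi^3\gamma$. The law of a sample does not depend on the orthonormal basis, so we may write
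\[
X=\sum_jg_jP_j+F,\qquad F=(\widetilde{\mathbf P}\Gamma^{-1/2}-\mathbf P)\vect g,
\]
with $\vect g$ standard Gaussian.

Say that a sample \emph{favors} $i$ if $g_i\ge3\alpha/2$ and $g_j\le\alpha$ for all $j\ne i$. The second condition has probability at least $1-re^{-\alpha^2/2}=3/4$. The first is independent of it and has probability at least a constant times $\alpha^{-1}(4r)^{-9/4}$. If $C_0$ is large, then with probability at least $0.995$ every $i$ is favored by some sample. By \eqref{eq_gauss}, with probability at least $0.995$ all samples satisfy $\|F\|=O(\chi^3\gamma\alpha)$, and hence $\chi\|F\|\le\alpha/32$. Assume both events.

\emph{Steps S2.a and S2.b.} By \eqref{eq_diag} and Kahan's theorem, the gaps of $X$ and of $\sum_jg_jP_j$ differ by at most $\alpha/8$. So a sample that favors some index is recorded. Conversely, if $X$ is recorded, then $\sum_jg_jP_j$ has gap at least $\alpha/8$. Its largest eigenvalue is then simple, so it is some $g_i>0$. Lemma~\ref{lem_dom} gives
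\[
\|\dom(X)-P_i\|=O(\chi^5\gamma)\le1/10 .
\]
Since $\|P_i-P_j\|\ge\|(P_i-P_j)\vect t_i\|=1$ for $i\ne j$, step S2.b selects exactly one projector $Q_i$ near each $P_i$.

\emph{Step S2.c.} Let $\beta_i=\|Q_i-P_i\|\le1/10$, and write $\Pi_\sE Q_i=\sum_jx_jP_j$. The numbers $x_i-1$ and $x_j$, $j\ne i$, are eigenvalues of $\Pi_\sE(Q_i-P_i)$, so they are at most $\beta_i$ in modulus. Also $\|(\Pi_{\widetilde\sE}-\Pi_\sE)Q_i\|\le\phi_i+\gamma\beta_i$. By Lemma~\ref{lem_dom} with $\Delta=1/2$, one round replaces $\beta_i$ by at most
\[
8\chi^2(\phi_i+\gamma\beta_i)\le8\chi^2\phi_i+\beta_i/2\le1/10 .
\]
After $\lceil\log_2r\rceil$ rounds we have $\beta_i\le16\chi^2\phi_i+O(\chi^5\gamma)/r$, so $\|\beta\|=O(\chi^5\gamma)$. Finally, $Q_i\vect t_i$ spans the range of $Q_i$ and is within $\beta_i$ of $\vect t_i$. Lemma~\ref{lem_segre}(3) gives $\delta_i^0\le6\beta_i$.
\end{proof}

The second ingredient is a basin of attraction for S3 that does not depend on the ratios of the weights.

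\begin{prop}\label{prop_refine}
Let $\rho=10^{-6}/\kappa$. If $\|\delta^0\|\le\rho$ and $\epsilon\le10^{-7}\lambda_{\min}/\kappa^2$, then S3 stops after $O(\log(\lambda_{\max}/\epsilon))$ iterations. The output has forward error at most $1.03\kappa\epsilon$ and residual at most $1.03\epsilon$.
\end{prop}

\begin{proof}
\emph{One least-squares problem.} Suppose that $\delta_i=d(\vect s_i,\vect t_i)$ satisfies $\|\delta\|\le13\rho$. Put $\vect z=\LS(\vect s)$, $\zeta_i=\|\vect z_i-\A_i\|$ and $q=5\sum_i\lambda_i\delta_i^2$. By Lemma~\ref{lem_segre}(1), $\sum_i\|\A_i-\Pi_{\vect s_i}\A_i\|\le q$. So the feasible point $(\Pi_{\vect s_i}\A_i)_i$ has a residual vector of norm at most $\epsilon+q$, and $\sum_i(\vect z_i-\Pi_{\vect s_i}\A_i)$ is an orthogonal projection of that vector. By Lemma~\ref{lem_segre}(4), the solution $\vect z$ is unique and
\begin{equation}\label{eq_step}
\|\zeta\|\le1.01\kappa(\epsilon+2q),\qquad\Bigl\|\tA-\sum_i\vect z_i\Bigr\|\le\epsilon+q .
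\end{equation}

\emph{The invariant.} Let $\vartheta_k=\max\{\theta_k,4\kappa\epsilon/\rho\}$, and note that $4\kappa\epsilon/\rho\le0.4\lambda_{\min}$. We claim that $\|\zeta^k\|\le\rho\vartheta_k$ for all $k$.

For $k=0$ we have $q\le5\lambda_{\max}\rho^2$, so \eqref{eq_step} gives $\|\zeta^0\|\le\rho\lambda_{\max}/2$. Hence $\lambda_{\max}/2\le\theta_0\le2\lambda_{\max}$. This proves the claim for $k=0$ and bounds the number of iterations.

Assume the claim for $k$. Then term $i$ is updated if and only if $\|\vect z_i^k\|\ge\vartheta_k$. Indeed, if $\vartheta_k\ne\theta_k$, then $\theta_k<\vartheta_k\le0.4\lambda_{\min}$, and all terms pass both thresholds. An updated term has $\lambda_i\ge\vartheta_k/2$, so Lemma~\ref{lem_segre}(3) gives
\[
\delta_i^{k+1}\le6\zeta_i^k/\lambda_i\le12\zeta_i^k/\vartheta_k,\qquad\lambda_i(\delta_i^{k+1})^2\le72(\zeta_i^k)^2/\vartheta_k .
\]
Any other term has $\lambda_i\le2\vartheta_k$ and $\delta_i^{k+1}=\delta_i^0$. Therefore $\|\delta^{k+1}\|\le13\rho$, and the new value of $q$ is at most $370\rho^2\vartheta_k$. Since $\vartheta_k\le2\vartheta_{k+1}$, inequality \eqref{eq_step} yields
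\[
\|\zeta^{k+1}\|\le1.01\kappa\epsilon+1500\kappa\rho^2\vartheta_{k+1}\le\rho\vartheta_{k+1}/2 .
\]

\emph{The last iteration.} Here $\vartheta_k=4\kappa\epsilon/\rho>\theta_k$. So all terms are updated, $\|\zeta^k\|\le4\kappa\epsilon$, and $q\le0.002\epsilon$. By \eqref{eq_step}, $\|\zeta^{k+1}\|\le1.02\kappa\epsilon$, and $\vect z^{k+1}$ has residual at most $1.01\epsilon$. Write $\vect z_i^{k+1}=\nu_i\vect s_i^{k+1}+\vect v_i$ with $\vect v_i\perp\vect s_i^{k+1}$. Then
\[
\|\vect v_i\|\le\zeta_i^{k+1}+\lambda_i\delta_i^{k+1}\le\zeta_i^{k+1}+6\zeta_i^k .
\]
Hence $\sum_i\|\vect v_i\|^2\le(26\kappa\epsilon)^2$ and $|\nu_i|\ge\lambda_{\min}/2$. By Lemma~\ref{lem_segre}(2),
\[
\sum_i\|\vect z_i^{k+1}-R(\vect z_i^{k+1})\|\le14(26\kappa\epsilon)^2/\lambda_{\min}\le10^{-3}\epsilon,
\]
and both bounds follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}}
Singular values of flattenings change by at most $\epsilon$ under the perturbation. So the two modes selected in S1 satisfy $\varsigma_r(\A_{(k)})\ge\mu-2\epsilon\ge\mu/2$. Put $\eta=2\epsilon/\mu\le2c\chi^{-19}$. Proposition~\ref{prop_algebra} gives $\gamma=O(\chi^{13}\eta)$. If $c$ is small, Proposition~\ref{prop_round} then gives
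\[
\|\delta^0\|=O(\chi^{18}\eta)\le10^{-6}/\kappa
\]
with probability at least $0.99$. By \eqref{eq_weights} and \eqref{eq_hyp}, Proposition~\ref{prop_refine} applies and yields the error bounds.

All matrices in the algorithm have size polynomial in $N$. We have $\lambda_{\max}\le\kappa\|\A\|$ by \eqref{eq_terr}, and $\kappa\le\|\A\|/\epsilon$ by \eqref{eq_hyp}. So S3 takes $O(\log(\|\A\|/\epsilon))$ iterations. \qed

\subsection{Floating-point arithmetic}
Let $\epsilon_u$ be the unit roundoff. We make the usual assumption that singular value decompositions, ordered Schur forms, triangular systems and least-squares problems are handled by normwise backward stable routines, with constants polynomial in the matrix size \cite{GVL,Higham}.

\begin{prop}\label{prop_float}
There is an absolute constant $C$ such that the following holds, possibly with a smaller $c$. If \eqref{eq_hyp} holds and $\epsilon\ge N^C\epsilon_u\|\lambda\|$, then with probability at least $0.99$ the algorithm, executed in floating-point arithmetic, has forward error at most $2\kappa\epsilon$ and residual at most $2\epsilon$.
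\end{prop}

\begin{proof}
Let $\upsilon$ denote any quantity of size $N^{O(1)}\epsilon_u$. For large $C$ we have $\upsilon\|\lambda\|\le10^{-3}\epsilon$, and hence $\upsilon\le\eta$. Note that $\|\tA\|\le2\sqrt r\|\lambda\|$. We locate each rounding error in the preceding proofs.

In S1, the backward errors on the flattenings of $\tA$ are at most $\epsilon$, and those on the flattenings of $\Pi_{\widetilde\sW}$ are $\upsilon$. So \eqref{eq_Lk} changes by a constant factor in both uses of Lemma~\ref{lem_int}. Forming and factoring $\widetilde G$ perturbs it by $\upsilon$ in Frobenius norm. This adds $\upsilon$ to the bounds on $\|\widetilde G-G\|_2$ and $\|\widetilde G\Pi_\sW\|$. We may thus still take $\gamma$ to be a constant times $\chi^{13}\eta$.

In S2, the eigenvalues of the trace form on $\widetilde\sE$, relative to the Frobenius inner product, lie in $[(2\chi^2)^{-1},1]$. So the computed basis is within $\chi^3\upsilon$ of an orthonormal one. Each $\dom(X)$ is obtained from an ordered Schur form and one triangular solve. It is therefore within $\chi\upsilon$ of the exact projector of a matrix at distance $\upsilon\|X\|$ from $X$, where $\|X\|\le N^{O(1)}\chi$ except with negligible probability. These errors are covered by adding $\chi^3\upsilon$ to each $\|F\|$ and each $\phi_i$. Factors of $\sqrt r$ are absorbed in $\upsilon$, so Proposition~\ref{prop_round} is unchanged.

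In S3, each computed $\vect z$ solves a least-squares problem whose matrix is perturbed by $\upsilon$ and whose right-hand side is perturbed by $\upsilon\|\lambda\|$. The smallest singular value changes by $\upsilon\le10^{-3}/\kappa$, and the residual of the feasible point changes by $\upsilon\|\lambda\|$. So \eqref{eq_step} holds with $1.01\epsilon$ in place of $\epsilon$. Storing $\vect z_i$ and evaluating $R(\vect z_i)$, which is kept as a product of three vectors, adds $\upsilon\|\vect z_i\|$ to the error of the $i$th term. These additions sum to at most $10^{-2}\epsilon$, which the inequalities in the proof of Proposition~\ref{prop_refine} leave room for.
\end{proof}

For $\tA=\operatorname{fl}(\A)$ the forward error is thus at most $2N^C\kappa\epsilon_u\|\lambda\|$. This is forward stability in the usual sense unless the sum \eqref{eq_cpd} involves heavy cancellation. In all cases $\|\lambda\|\le\kappa\|\A\|$, so $O(\log(N\kappa))$ guard bits give the bound $2\kappa\epsilon_u\|\A\|$.

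\subsection{Proof of Corollary~\ref{cor_ball}}
First let $\B=\sum_{i=1}^r\B_i$ be any decomposition into terms of rank at most $1$, and consider a successful run on $\tA=\B$. Both selected flattenings of $\B$ have rank $r$, so the $\B_i$ are linearly independent and $\widetilde G\B_i=0$. By the first claim of Lemma~\ref{lem_int}, $\widetilde\sW=\spn\{\B_i\}$. The same argument shows that $\widetilde\sE$ is spanned by the idempotents \eqref{eq_proj} formed from the $\B_i$.

Hence every projector computed in S2 is one of these idempotents, and the $\vect s_i^0$ are proportional to the $\B_i$ in some order. Every least-squares problem in S3 then has the solution $(\B_i)_i$, which is therefore the output. This proves uniqueness, and Theorem~\ref{thm_main} gives the bound.

In particular, the terms of all such $\B$ in the open ball are uniformly bounded. So a limit of them has rank at most $r$ as well. For the last claim, a nearest point in the closure of the tensors of rank at most $r$ lies in the open ball. \qed

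\begin{rem}
The method also applies to fourth-order tensors $\sum_i\vect t_i\otimes\vect d_i$ whose rank exceeds the dimensions. Let $\kappa$ and $\chi$ be those of $\vect t_1,\dots,\vect t_r$. Take $\widetilde\sL_1$ and $\widetilde\sL_2$ from the flattenings $(14|23)$ and $(24|13)$, and let $\mu$ be the smaller of their $r$th singular values. The proof of Lemma~\ref{lem_int} uses the perturbed tensor only through \eqref{eq_Lk}, so the analysis of S1 and S2 is unchanged. In S3 let $\vect z_i$ range over $\Tang{\vect s_i}\otimes\R^{n_4}$, and let $\widehat R$ retain the first three factors. The fourth-order truncation is quasi-optimal with constant $2$. So Lemma~\ref{lem_segre}(3) and the bound $\|\zeta^{k+1}\|\le1.02\kappa\epsilon$ persist, with $\lambda_i=\|\vect d_i\|$. Under \eqref{eq_hyp} the forward error is thus at most $4\kappa\epsilon$.
\end{rem}

\section{Stability ends at the margin}\label{sec_beyond}

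\subsection{Proof of Proposition~\ref{prop_pencil}}
Lickteig \cite{Lickteig} proved that for $n\ne3$ the rank-$r$ tensors of format $n\times n\times n$ have dimension $\min\{r(3n-2),n^3\}$. Since $13\cdot16\le6^3$, there are $6\times13$ factor matrices with an injective Terracini matrix. It stays injective when zero rows are appended to the factor matrices, because the new tangent directions only require the three Khatri--Rao products to be injective.

Complete each factor matrix to an invertible one by seven fixed rows, and multiply these rows by $\tau$. The resulting tensor $\A^\tau$ has bounded $\chi$ by continuity, and its margin is of order $\tau$. Now set to zero all entries with at least two indices above $6$. This is a perturbation of norm $O(\tau^2)$. Afterwards every linear combination of slices has a zero block of size $7\times7$, so its rank is at most $12$. \qed

\subsection{Constructing a bad tensor}
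Theorems~\ref{thm_forward} and~\ref{thm_hard} come from one construction. As in H\aa stad's proof that tensor rank is NP-hard \cite{Hastad}, all slices but one have rank $1$. The additional task is to keep the decomposition well conditioned and to control all nearby decompositions.

A \emph{sign system} is a linear system $D\vect w=\vect d$ to be solved in $\vect w\in\{\pm1\}^m$, $m\ge2$. We require that it has $O(m)$ equations, that its coefficients are integers of modulus at most $2$, and that its first equation is $w_1=1$. Circuit satisfiability reduces to this problem with a bijection between solutions. Indeed, in $0/1$ variables a gate $c=a\wedge b$ is the equation $a+b=2c+c'$ with a new variable $c'$, a gate $c=\neg a$ is $a+c=1$, and the output is set to $1$. We then substitute $(1+w_i)/2$ for the variables. We may assume that the system has a real solution, and that its minimum-norm solution $\vect w_0$ satisfies $\|\vect w_0\|\le\sqrt m$; otherwise there is no sign solution.

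Embed $\R^m$ in $\R^{m+1}=\spn\{\vect e_0,\dots,\vect e_m\}$. Let $(\vect u_k,\vect v_k)$ run through the pairs $(\vect e_i,\vect e_j)$ with $1\le i<j\le m$ and the pairs $(\vect e_0,\vect v)$ with $\vect v$ in an orthonormal basis of $\ker D$. The matrices
\[
H_k=\vect u_k\vect v_k^T+\vect v_k\vect u_k^T\qquad\text{and}\qquad M_0=\frac{I_{m+1}+\vect e_0\vect w_0^T+\vect w_0\vect e_0^T}{m+1}
\]
are pairwise orthogonal. They span the space $\sL_0$ of symmetric matrices $M$ that have constant diagonal and satisfy $D(M_{10},\dots,M_{m0})^T=M_{00}\vect d$. A solution $\vect w$ gives the unit vector $\vect x_{\vect w}=(\vect e_0+\vect w)/\sqrt{m+1}$, for which $\vect x_{\vect w}\vect x_{\vect w}^T\in\sL_0$.

For each $k$ add a new orthonormal coordinate vector $\vect z_k$, and form the four unit vectors
\[
(\vect z_k\pm\vect u_k\pm\vect v_k)/\sqrt3 .
\]
List all of these as $\vect y_1,\dots,\vect y_{r-1}$, which defines $r$. Each $H_k$ is a combination of the four corresponding matrices $\vect y_j\vect y_j^T$ with coefficients $\pm3/4$. For a solution $\vect w$ we have $\vect x_{\vect w}\vect x_{\vect w}^T=M_0+\sum_kc_kH_k$ with $2\sum_kc_k^2\le1$. Therefore
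\begin{equation}\label{eq_nu}
\vect x_{\vect w}\vect x_{\vect w}^T=M_0+\sum_{j=1}^{r-1}\nu_j\vect y_j\vect y_j^T,\qquad\|\nu\|^2\le9/8 .
\end{equation}
Add further orthonormal coordinate vectors $\vect p_0,\dots,\vect p_{r-1}$, and call the resulting space $\R^n$. Let $\vect f_0,\dots,\vect f_{r-1}$ be standard basis vectors of another copy of $\R^n$. For $0\le\tau\le1$ put $\vect y_0=\vect x_{\vect w}$ and $\vect y_j^\tau=\vect y_j+\tau\vect p_j$, and define
\begin{align*}
\tA^\tau&=\vect f_0\otimes M_0+\sum_{j\ge1}\vect f_j\otimes\vect y_j^\tau\otimes\vect y_j^\tau,\\
\A^\tau_{\vect w}&=\vect f_0\otimes\vect y_0^\tau\otimes\vect y_0^\tau+\sum_{j\ge1}(\vect f_j-\nu_j\vect f_0)\otimes\vect y_j^\tau\otimes\vect y_j^\tau .
\end{align*}
The first tensor can be computed without knowing a solution. By \eqref{eq_nu},
\begin{equation}\label{eq_close}
\|\A_{\vect w}^\tau-\tA^\tau\|^2=(1+\|\nu\|^2)(2\tau^2+\tau^4)\le(3\tau)^2 .
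\end{equation}
The unnormalized first factor matrix of $\A_{\vect w}^\tau$ has $\varsigma_r\ge(1+\|\nu\|)^{-1}\ge0.48$, and the other two have $\varsigma_r\ge\tau$. By \eqref{eq_kr},
\begin{equation}\label{eq_margin}
\mu(\A_{\vect w}^\tau)\ge0.48\tau .
\end{equation}
In particular, $\A_{\vect w}^\tau$ has rank $r$ for $\tau>0$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem_bad}
There is a bound $K=m^{O(1)}$ such that every sign system with a solution $\vect w$ has the following properties.
\begin{enumerate}
\item For $\tau\le1/K$, the above CPD of $\A_{\vect w}^\tau$ has $\chi\le K$.
\item Suppose that $\sum_{i=1}^r\vect a_i'\otimes\vect b_i'\otimes\vect c_i'$, with unit vectors $\vect b_i'$ and $\vect c_i'$, is within $\delta\le1/K$ of $\tA^0$. Then some $\vect b_i'$ is within $K\delta$ of $\pm\vect x_{\vect w'}$ for a solution $\vect w'$. If $\vect w$ is the only solution, then this decomposition is within $K\delta$ of the above CPD of $\A_{\vect w}^0$.
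\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm_forward}}
Take $m=2$ and the single equation $w_1=1$. Then $r=9$, $n=14$, and there are two solutions $\vect w$ and $\vect w'$. Put $\tau=\epsilon/4$. By \eqref{eq_close}, \eqref{eq_margin} and Lemma~\ref{lem_bad}(1), both $\A_{\vect w}^\tau$ and $\A_{\vect w'}^\tau$ are within $\epsilon$ of $\tA^\tau$, satisfy $\epsilon\le10\mu$, and have bounded $\chi$. The vector $\vect x_{\vect w}$ is parallel neither to $\vect x_{\vect w'}$ nor to any $\vect y_j$ with $j\ge1$. So the distance between the two CPDs has a positive limit as $\tau\to0$.

For $r>9$, add $r-9$ terms $\vect e\otimes\vect e\otimes\vect e$, each on a new coordinate. Their tangent spaces are orthogonal to one another and to the old ones, so the bound on $\chi$ is unchanged. They add singular values equal to $1$ to each flattening, so \eqref{eq_margin} persists. Appending zero coordinates does not change $\chi$ either, since the new blocks of the Terracini matrix are Khatri--Rao products of two factor matrices. \qed

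\subsection{Proof of Theorem~\ref{thm_hard}}
Given a circuit, form its sign system. Take $\tau=2^{-p'(n)}$ for a sufficiently large polynomial $p'$, and put $\epsilon=4\tau$. In polynomial time we compute a rational tensor $\tA$ within $\tau$ of $\tA^\tau$. If the system has a solution, then $(\tA,r,\epsilon)$ is an admissible input by \eqref{eq_close}, \eqref{eq_margin} and Lemma~\ref{lem_bad}(1), because $r\ge m$.

In that case the algorithm returns a decomposition of a tensor within $\delta=2^{p(n)}\epsilon+O(\sqrt r\tau)$ of $\tA^0$. By the choice of $\tau$ we have $K\delta<(m+1)^{-1/2}$. By Lemma~\ref{lem_bad}(2), the signs of the first $m+1$ coordinates of one of the vectors $\pm\vect b_i'$ give a solution. So we run the algorithm for its polynomial time bound and test these candidates. This decides satisfiability, and it never accepts an unsatisfiable circuit. Hence $\mathrm P=\mathrm{NP}$, or $\mathrm{NP}=\mathrm{RP}$ in the randomized case.

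If the circuit has exactly one satisfying assignment, then by the last part of Lemma~\ref{lem_bad}(2) the input belongs to the restricted class in the theorem. Valiant and Vazirani \cite{VV} proved that $\mathrm{NP}=\mathrm{RP}$ if the assignment of every such circuit can be found in randomized polynomial time. \qed

\section{Conclusions}\label{sec_concl}

For bounded $\chi$, the question of stable tensor rank decomposition now has an answer up to constant factors. If two flattenings have numerical rank $r$, then a polynomial-time algorithm attains the accuracy predicted by the condition number. Once the noise reaches a constant multiple of the margin, forward stability is impossible in general and backward stability is NP-hard.

Two matters remain open. The exponent $19$ was not optimized, and we do not know the true dependence of the threshold on $\chi$. Also, the algorithm as stated is much more expensive than a pencil-based one, and we have not implemented it. The matrices in Definition~\ref{def_int} have Kronecker structure, which a practical version should exploit.

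\appendix
\section{Proofs of the lemmata}

\subsection{Proof of Lemma~\ref{lem_segre}}
Let $\vect s=\vect a\otimes\vect b\otimes\vect c$ and $\delta=d(\vect s,\vect t)\le\sqrt2$. Write $\pm\vect t=\vect a'\otimes\vect b'\otimes\vect c'$ so that corresponding unit factors have nonnegative inner products. Each of these is at least $|\langle\vect s,\vect t\rangle|$, so corresponding factors are at distance at most $\delta$. With $P_{\vect a}=\vect a\vect a^T$ we have $\|P_{\vect a}-P_{\vect a'}\|_2\le\delta$ and
\[
\Pi_{\vect s}=I\otimes P_{\vect b}\otimes P_{\vect c}+P_{\vect a}\otimes I\otimes P_{\vect c}+P_{\vect a}\otimes P_{\vect b}\otimes I-2P_{\vect a}\otimes P_{\vect b}\otimes P_{\vect c}.
\]
This gives the first bound in (1). Expanding $\pm\vect t$ around $\vect s$, the terms of order at most one are tangent, and the others have total norm at most $3\delta^2+\delta^3\le5\delta^2$.

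For (2), write $\vect v=\dot{\vect a}\otimes\vect b\otimes\vect c+\vect a\otimes\dot{\vect b}\otimes\vect c+\vect a\otimes\vect b\otimes\dot{\vect c}$ with orthogonal summands. The rank-$1$ tensor $\nu(\vect a+\dot{\vect a}/\nu)\otimes(\vect b+\dot{\vect b}/\nu)\otimes(\vect c+\dot{\vect c}/\nu)$ is within $4\|\vect v\|^2/|\nu|$ of $\vect z$, and $4\sqrt3<7$.

For (3), quasi-optimality gives $\|R(\vect z)-\lambda\vect t\|\le3\zeta<\lambda$. Normalizing at most doubles the relative error.

For (4), let $\vect z_i\in\Tang{\vect s_i}$ with $\sum_i\|\vect z_i\|^2=1$. By (1) and the Cauchy--Schwarz inequality, $\sum_i\|\vect z_i-\Pi_{\vect t_i}\vect z_i\|\le12\|\delta\|$. By \eqref{eq_terr}, $\|\sum_i\vect z_i\|\ge\kappa^{-1}(1-12\|\delta\|)-12\|\delta\|$. \qed

\subsection{Proof of Lemma~\ref{lem_dom}}
By \eqref{eq_diag}, $V^{-1}XV=D+F'$, where $D$ is diagonal and $\|F'\|\le\chi\|F\|\le\Delta/4$. By the Bauer--Fike theorem and continuity, exactly one eigenvalue lies within $\Delta/4$ of $x_i$, and the others have real part at most $x_i-3\Delta/4$. On the circle of radius $\Delta/2$ around $x_i$, the resolvents of $D$ and $D+F'$ have spectral norms at most $2/\Delta$ and $4/\Delta$. So they differ by at most $8\|F'\|/\Delta^2$ in Frobenius norm. Integrating over the circle, the two spectral projectors differ by at most $4\|F'\|/\Delta$. Conjugating back by $V$ costs a factor $\chi$. \qed

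\subsection{Proof of Lemma~\ref{lem_bad}}
Let $\sL=\spn\{M_0,\vect y_1\vect y_1^T,\dots,\vect y_{r-1}\vect y_{r-1}^T\}$, the row space of $\tA^0_{(1)}$. Let $Y$ consist of $\vect y_1,\dots,\vect y_{r-1}$ and the vectors $\vect x_{\vect w'}$ of all solutions $\vect w'$. We write $\approx$ for equality up to an error $m^{O(1)}\delta$, where $\delta$ is at most a sufficiently small inverse power of $m$.

\emph{Step 1: a unit rank-$1$ matrix $\vect b\vect c^T$ within $\delta$ of $\sL$ satisfies $\vect b\vect c^T\approx\pm\vect y\vect y^T$ for some $\vect y\in Y$.}
Let $\Pi_0$ project onto $\R^{m+1}$, let $\sV_k=\spn\{\vect z_k,\vect u_k,\vect v_k\}$, and let
\[
\Psi(M)=\Pi_0M\Pi_0-\sum_k(\vect z_k^TM\vect z_k)(\vect u_k\vect u_k^T+\vect v_k\vect v_k^T).
\]
The linear map $\Psi$ has norm $m^{O(1)}$. It fixes $M_0$ and sends the four matrices $\vect y_j\vect y_j^T$ belonging to $k$ to $\pm H_k/3$. So every $M\in\sL$ is symmetric and satisfies $M\vect p_j=0$, $M\vect z_k\in\sV_k$ and $\Psi(M)\in\sL_0$. Because of the equation $w_1=1$, each $\sV_k$ is orthogonal to $\vect e_0$ or to $\vect e_1$.

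Approximate symmetry gives $\vect c\approx\pm\vect b$. With $\vect b_0=\Pi_0\vect b$ and $\zeta_k=\langle\vect b,\vect z_k\rangle$, the other relations give $\vect b\approx\vect b_0+\sum_k\zeta_k\vect z_k$ and
\begin{equation}\label{eq_rel}
\zeta_k\dist(\vect b,\sV_k)\approx0\ \text{ for all }k,\qquad\dist(\Psi(\vect b\vect b^T),\sL_0)\approx0 .
\end{equation}

Suppose that $\sum_k\zeta_k^2\ge1/4$. Then some $|\zeta_k|$ is at least $m^{-O(1)}$, so $\vect b\approx\zeta_k\vect z_k+\xi\vect u_k+\xi'\vect v_k$ and
\[
\Psi(\vect b\vect b^T)\approx(\xi^2-\zeta_k^2)\vect u_k\vect u_k^T+(\xi'^2-\zeta_k^2)\vect v_k\vect v_k^T+\xi\xi'H_k .
\]
The $(0,0)$ or the $(1,1)$ entry of the right-hand side vanishes. By \eqref{eq_rel}, its whole diagonal is $\approx0$. The vectors $\vect u_k$ and $\vect v_k$ have disjoint supports, so $\xi^2\approx\xi'^2\approx\zeta_k^2\approx1/3$. Thus $\vect b\approx\pm\vect y_j$ for some $j\ge1$.

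Suppose instead that $\sum_k\zeta_k^2<1/4$. Then $\tr\Psi(\vect b\vect b^T)\approx1-3\sum_k\zeta_k^2>1/4$. By \eqref{eq_rel}, each of the $m+1$ diagonal entries of $\Psi(\vect b\vect b^T)$ is at least $1/(5m+5)$. The squared coordinates of $\vect b_0$ are at least as large. Hence $\dist(\vect b,\sV_k)^2\ge1/(5m+5)$, and $\zeta_k\approx0$ for all $k$. It follows that $\dist(\vect b_0\vect b_0^T,\sL_0)\approx0$. So $\vect b\approx\pm(\vect e_0+\vect w')/\sqrt{m+1}$ for a sign vector $\vect w'$ with $D\vect w'\approx\vect d$. Both sides of the last relation are integral, so $\vect w'$ is a solution.

\emph{Step 2: transversality.}
Let $\vect y\in Y$, and let $Z\perp\vect y\vect y^T$ be tangent to the rank-$1$ matrices at $\vect y\vect y^T$. Apply Step 1 to a curve $\vect y\vect y^T+tZ+O(t^2)$ of unit rank-$1$ matrices. Since $Y$ is finite, letting $t\to0$ gives
\begin{equation}\label{eq_trans}
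\dist(Z,\sL)\ge m^{-O(1)}\|Z\| .
\end{equation}

\emph{Step 3: the matrix $[\vect y_j\otimes\vect y_j]_{j=0}^{r-1}$ has $\varsigma_r\ge m^{-O(1)}$.}
Let $M=\sum_{j\ge0}x_j\vect y_j\vect y_j^T$. Then $x_0=(m+1)\Psi(M)_{00}$. Put $M'=M-x_0\vect y_0\vect y_0^T$. The three coordinates of $M'\vect z_k$ in $\sV_k$ and the number $\langle\Psi(M'),H_k\rangle$ are, up to constants, the Hadamard transform of the four $x_j$ belonging to $k$. So $\|x\|\le m^{O(1)}\|M\|$.

\emph{Step 4: proof of (1).}
Let $\tau=0$, and put $\vect a_0=\vect f_0$ and $\vect a_j=\vect f_j-\nu_j\vect f_0$. A tangent vector at the $j$th term is $\bxi_j\otimes\vect y_j\vect y_j^T+\vect a_j\otimes Z_j$, with $Z_j$ as in Step 2. Let $\vect v$ be the sum of these vectors. Projecting the last two modes onto $\sL^\perp$ removes the terms with $\bxi_j$. So \eqref{eq_kr} and \eqref{eq_trans} give $\|Z_j\|\le m^{O(1)}\|\vect v\|$. Step 3 and \eqref{eq_kr} then give the same bound for $\|\bxi_j\|$. Thus $\kappa\le m^{O(1)}$. Lemma~\ref{lem_segre}(4) extends this to $\tau\le1/K$, and $\chi\le\sqrt r\kappa$.

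\emph{Step 5: proof of (2).}
We have $\tA^0=\A_{\vect w}^0$, so $\varsigma_r(\tA^0_{(1)})\ge m^{-O(1)}$ by Step 3. The first flattening of the given tensor satisfies the same bound. Hence the matrices $M_i'=\vect b_i'(\vect c_i')^T$ are a basis of its row space $\sL'$, and every unit vector of $\sL'$ is at distance $\approx0$ from $\sL$. By Step 1, after changes of sign, each $M_i'$ is $\approx\vect y\vect y^T$ for some $\vect y\in Y$.

Suppose that $M_1'$ and $M_2'$ belong to the same $\vect y$. Put $Z'=(M_1'-M_2')/\|M_1'-M_2'\|\in\sL'$. We have $\langle Z',M_2'\rangle=-\frac12\|M_1'-M_2'\|\approx0$. By Lemma~\ref{lem_segre}(1), applied to matrices, $Z'$ is $\approx$ a tangent vector at $M_2'$, and hence at $\vect y\vect y^T$. So $Z'\approx Z$ for a unit vector $Z$ as in Step 2. Since $\dist(Z',\sL)\approx0$, this contradicts \eqref{eq_trans}.

The $r$ matrices $M_i'$ therefore belong to distinct elements of $Y$, and at least one belongs to a solution. If the solution is unique, then $Y=\{\vect y_0,\dots,\vect y_{r-1}\}$, and we can renumber so that $M_j'\approx\vect y_j\vect y_j^T$ for all $j$. By Step 3, the linear system expressing the first flattening in the basis $(M_j')_j$ has condition number $m^{O(1)}$. Hence $\vect a_j'\approx\vect a_j$. \qed

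\end{document}
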